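\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,noitemsep}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
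\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}

\title{An intrinsic characterisation of selflessness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klisse and Pagliero detect embeddings of a reduced amalgamated free product into a norm ultrapower of its first factor by exact compression relations on a Hilbert space ultrapower. We replace these by freeness in distribution and one approximate relation on small corners of the algebra itself. The resulting criterion characterises selfless inclusions, relative selflessness, complete selflessness, and the embeddability of operator-valued semicircular elements of arbitrary variance. An example shows that our hypothesis on the second factor cannot be dropped. For tracial inclusions we obtain a characterisation that does not mention freeness, extending Robert's strict comparison theorem. In particular, selflessness of a tracial inclusion can be tested by adjoining one element at a time. The main tool is a free central limit theorem in operator norm for variables that need not be free in norm.
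\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Context and motivation}
Let $D\subseteq A_1,A_2$ be unital inclusions of \Cs-algebras with non-degenerate conditional expectations $\E_1$ and $\E_2$. Many recent regularity results rest on finding a copy of the reduced amalgamated free product $(A_1,\E_1)\star_D(A_2,\E_2)$ in a norm ultrapower $A_1^\cU$ that fixes $A_1$. For $D=\C$ this is Robert's \emph{selflessness} \cite{Rob25}. Requiring $A_2$ to land in $B^\cU$ for a subalgebra $B\subseteq A_1$ gives \emph{selfless inclusions} \cite{HKEPR25}, and operator coefficients give \emph{complete selflessness} \cite{Oza25} and \emph{relative selflessness} \cite{GJKPR26}.

Klisse and Pagliero \cite[Theorem A]{KP26} proved that such an embedding exists exactly when one can find a copy of $A_2$ in $B^\cU$ and a projection $p$ on a Hilbert space ultrapower with
\[
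pa_1p=\E_1(a_1)p,\qquad p^\perp a_2p^\perp=\E_2(a_2)p^\perp\qquad(a_1\in A_1,\ a_2\in A_2),
\]
subject to a further relation with a subspace implementing $\E_1$. This is completely general. However, the projection lives outside the algebra, and the relations force the given copy of $A_2$ to satisfy every norm inequality of the free product from the start.

An intrinsic description is known for $D=\C$ and $B=A_1$. In the tracial case, Robert \cite{Rob25,Rob26} showed that selflessness amounts to being infinite-dimensional, simple and monotracial with strict comparison. In the operator-valued setting, Gould and Robert \cite{GR26} derive comparison from selflessness. We are not aware of an intrinsic characterisation of selfless inclusions or of complete selflessness.

\subsection*{The main theorem}
Our starting point is to let small elements of the algebra play the role of $p^\perp$. Let $\E\colon A\to D$ be a conditional expectation.

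\begin{definition*}
A selfadjoint element $y\in A^\cU$ is \emph{free on small corners}, with \emph{variance} $\eta\colon D\to D$, if the following conditions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The expectation $\E^\cU$ maps $\Cs(D,y)$ into $D$, this algebra is free from $A$ with respect to $\E^\cU$, and $\E^\cU(y)=0$, $\E^\cU(ydy)=\eta(d)$ for $d\in D$.
\item For every $\varepsilon>0$ there is $\delta>0$ such that
\[
\bigl\|e\bigl(yay-\eta(\E(a))\bigr)e\bigr\|\le\varepsilon
\]
for all contractions $a\in A$ and all positive contractions $e\in A$ with $\|\E(e)\|\le\delta$.
\end{enumerate}
\end{definition*}

Condition (a) concerns moments only. Condition (b) is the sole norm estimate. It has degree two in $y$, and $\delta$ may depend on $\varepsilon$ in any way.

\begin{mainthm}\label{thm:A}
Let $D\subseteq A_1,A_2$ be unital inclusions with non-degenerate conditional expectations $\E_1,\E_2$, and let $B\subseteq A_1$ be a unital \Cs-subalgebra. Call a unital $\ast$-homomorphism $\pi\colon A_2\to B^\cU$ \emph{admissible} if $\pi|_D=\Delta|_D$ and $\E_1^\cU\circ\pi=\Delta\circ\E_2$, where $\Delta$ is the diagonal embedding. Consider the following statements.
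\begin{enumerate}
\item For some ultrafilter $\cU$ there is a unital embedding $\theta\colon(A_1,\E_1)\star_D(A_2,\E_2)\hookrightarrow A_1^\cU$ with
\[
\theta|_{A_1}=\Delta,\qquad \E_1^\cU\circ\theta=\Delta\circ(\E_1\star\E_2),\qquad\theta(A_2)\subseteq B^\cU.
\]
\item For some $\cU$ there is an admissible $\pi$ such that $\pi(A_2)$ is free from $A_1$, and $\pi(c)$ is free on small corners for every selfadjoint $c\in\ker\E_2$.
\item For some $\cU$ there are an admissible $\pi$ and one element $y\in B^\cU$ that is free on small corners with variance $\id_D$.
\end{enumerate}
Then \textup{(iii)}$\,\Rightarrow\,$\textup{(i)}$\,\Rightarrow\,$\textup{(ii)}. All three statements are equivalent if
\begin{equation}\tag{$\ast$}\label{eq:star}
\text{some selfadjoint $c\in\ker\E_2$ satisfies $\E_2(cdc)=d$ for all $d\in D$.}
\end{equation}
Without \eqref{eq:star}, statement \textup{(ii)} need not imply \textup{(i)}, even for $D=\C^2$ and $B=A_1$.
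\end{mainthm}

Hypothesis \eqref{eq:star} holds whenever $D=\C$ and $A_2\neq\C$, and more generally for $A_2=D\otimes C$ with $C$ a non-trivial \Cs-probability space. It therefore covers selflessness, selfless inclusions and relative selflessness. The theorem does not assert that the given $\pi$ extends to the reduced free product; the embedding is built from many copies of $y$. As a consequence, one inequality of degree two with an \emph{arbitrary constant} is enough (Remark~\ref{rem:constant}). By contrast, the rapid decay method of \cite{AGKP25,HKER25} uses estimates in all degrees.

For a semicircular second factor no hypothesis like \eqref{eq:star} is needed, and $B$ may be replaced by a subspace. Let $\cS(A,\eta)=\Cs(A,s)$ be the reduced amalgamated free product of $A$ with a $D$-valued semicircular element $s$ of variance $\eta$.

\begin{mainthm}\label{thm:B}
Let $\E\colon A\to D$ be a non-degenerate conditional expectation, let $\eta\colon D\to D$ be completely positive, and let $X\subseteq A$ be a real subspace of selfadjoint elements. The following statements are equivalent.
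\begin{enumerate}
\item For some $\cU$ there is an expectation-preserving embedding $\theta\colon\cS(A,\eta)\hookrightarrow A^\cU$ with $\theta|_A=\Delta$ and $\theta(s)\in X^\cU$.
\item For some $\cU$ there is $y\in X^\cU$ that is free on small corners with variance $\eta$.
\end{enumerate}
\end{mainthm}

The proof uses a normalised sum $n^{-1/2}(y_1+\dots+y_n)$ of successive copies of $y$. Each $y_k$ may violate the norm inequalities of the free product. Condition (b) confines these violations to mutually orthogonal subspaces, so that together they contribute only $O(n^{-1/2})$. For variables that are already free in norm, this is a version of the superconvergence of Bercovici and Voiculescu \cite{BV95}. The use of normalised sums together with Pimsner's universal property goes back to Ozawa \cite{Oza25}. The idea of first arranging freeness in distribution and then correcting the norm is from \cite{Rob26}. Robert's correction comes from strict comparison in $A^\cU$ and need not lie in $B^\cU$, whereas ours never leaves the span of the $y_k$.

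\subsection*{An intrinsic characterisation of selfless inclusions}
For traces, freeness can be removed from the criterion altogether.

\begin{mainthm}\label{thm:C}
Let $B\subseteq(A,\tau)$ be an inclusion of tracial \Cs-probability spaces with $A$ infinite-dimensional, and let $\cU$ be a free ultrafilter on $\mathbb N$. The following statements are equivalent.
\begin{enumerate}
\item The inclusion $B\subseteq(A,\tau)$ is selfless.
\item One has $\pi_\tau(B)'\cap\pi_\tau(A)''=\C$. Moreover, for every Haar unitary $v\in B^\cU$ and every positive $e\in A^\cU$ with $\tau^\cU(e)=0$, there is a unitary $u\in B^\cU$ with
\[
uv=vu\qquad\text{and}\qquad eue=0.
\]
\item The inclusion $B\subseteq(\Cs(B,a),\tau)$ is selfless for every positive $a\in A$.
\end{enumerate}
\end{mainthm}

For $B=A$, statement (ii) follows quickly from strict comparison, so Theorem~\ref{thm:C} contains the main result of \cite{Rob26}; see Remark~\ref{rem:robert}. For non-tracial states and operator-valued expectations, we do not know a criterion that dispenses with condition (a).

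\subsection*{Applications of the main results}
The first application should be compared with \cite[Theorem C]{KP26} and \cite[Theorem 13]{Oza25}, which require an exact projection or isometry in a larger algebra.

\begin{maincor}\label{cor:D}
An inclusion $B\subseteq(A,\rho)$ is completely selfless if and only if there are an ultrafilter $\cU$ and $y\in B^\cU$ such that $y\otimes1\in(A\otimes\cB(\ell^2))^\cU$ is free on small corners, with variance $\id$, for the expectation $\rho\otimes\id$ onto $\cB(\ell^2)$.
\end{maincor}

Bell \cite[Theorem C]{Bel26} proved that selflessness of a tracial algebra passes to factorial extensions of finite index. In the irreducible case we obtain selflessness of the inclusion.

\begin{maincor}\label{cor:E}
Let $B\subseteq A_0\subseteq(A,\tau)$ be tracial, with $B\subseteq A_0$ selfless and $\pi_\tau(B)'\cap\pi_\tau(A)''=\C$. If there is a $\tau$-preserving conditional expectation $A\to A_0$ of finite Pimsner--Popa index, then $B\subseteq A$ is selfless. In particular, $\Cs_{\mathrm r}(\Lambda)\subseteq\Cs_{\mathrm r}(\Gamma)$ is selfless for every finite-index subgroup $\Lambda$ of a countable \Cs-selfless group $\Gamma$.
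\end{maincor}

\section{Preliminaries and notation}

\subsection{Ultrapowers and selflessness}
Inclusions are unital, tensor products are spatial, and $p^\perp:=1-p$. We identify $A$ with $\Delta(A)\subseteq A^\cU$ and often write $\E$ or $\tau$ for the induced maps on $A^\cU$. For a subspace $X\subseteq A$, the set $X^\cU$ consists of the classes of bounded families in $X$. We write $(A^\cU)^\cV=A^{\cU\otimes\cV}$. An ultraproduct of ultrapowers of $A$ is again an ultrapower of $A$, over the disjoint union of the index sets. These identifications respect diagonal embeddings, expectations and subspaces.

A \emph{\Cs-probability space} is a unital \Cs-algebra with a GNS-faithful state. An inclusion $B\subseteq(A,\rho)$ of such spaces is \emph{selfless} if statement (i) of Theorem~\ref{thm:A} holds with $D=\C$, $A_1=A$ and some $A_2\neq\C$. It is \emph{completely selfless} if $\theta$ can be chosen so that, for every \Cs-algebra $R$, the induced map $(A\star A_2)\odot R\to(A\otimes R)^\cU$ is continuous for the spatial norm. Any \Cs-probability space $A_2\ne\C$ satisfies \eqref{eq:star}, since otherwise its GNS representation would be one-dimensional.

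\subsection{Freeness and compression relations}\label{sub:free}
Let $\E\colon\cE\to D$ be a conditional expectation. Its \emph{null ideal} $J(\cE)$ is the kernel of the representation of $\cE$ on the Hilbert $D$-module $\fX:=L^2(\cE,\E)$. The expectation vanishes on $J(\cE)$, and it is \emph{non-degenerate} if $J(\cE)=0$. The kernel of an expectation-preserving $\ast$-homomorphism that is injective on $D$ lies in the null ideal.

Subalgebras $C_0,\dots,C_m$ containing $D$ are \emph{free} if $\E$ vanishes on alternating products of their centred elements. Suppose that they are free and generate $\cE$. Then $\fX$ is the free product of the modules $L^2(C_i,\E)$, with vacuum vector $\Omega$; see \cite[Section 4.7]{BO08}. This does not require non-degeneracy. As a left $C_0$-module, $\fX$ has the form $L^2(C_0,\E)\otimes_D\mathfrak Z$, so
\begin{equation}\label{eq:null}
J(C_0)\subseteq J(\cE).
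\end{equation}

For $1\le i\le m$, let $p_i\in\cB(\fX)$ be the projection onto the words whose first letter comes from $C_i$. These projections are mutually orthogonal and commute with $D$. For $a\in C_0$ and $c\in C_i$ one has
\begin{equation}\label{eq:comp}
p_iap_j=\delta_{ij}\E(a)p_i,\qquad p_ia\Omega=0,\qquad p_i^\perp cp_i^\perp=\E(c)p_i^\perp .
\end{equation}
Suppose that $y_i\in C_i$ are centred and selfadjoint with $\E(y_idy_i)=\eta(d)$, and put $t_i:=y_ip_i^\perp$. Then \eqref{eq:comp} gives, for $a\in C_0$,
\begin{equation}\label{eq:t}
t_i=p_it_i,\qquad y_i=t_i+t_i^*+p_iy_ip_i,\qquad t_i^*at_j=\delta_{ij}\,\eta(\E(a))\,p_i^\perp .
\end{equation}

We use the following result of Hasegawa \cite{Has19}, in the form recalled in \cite[Subsection 1.5]{KP26}.

\begin{theorem}\label{thm:has}
Let $\E_i\colon A_i\to D$, $i=1,2$, be non-degenerate, and let $\sigma_i\colon A_i\to Q$ be unital $\ast$-homomorphisms that agree on $D$. Suppose that a projection $p\in Q$ satisfies $p\sigma_1(a)p=\sigma_1(\E_1(a))p$ and $p^\perp\sigma_2(b)p^\perp=\sigma_2(\E_2(b))p^\perp$ for all $a\in A_1$, $b\in A_2$. Then $\sigma_1$ and $\sigma_2$ extend to a $\ast$-homomorphism $(A_1,\E_1)\star_D(A_2,\E_2)\to Q$.
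\end{theorem}

\subsection{Toeplitz--Pimsner algebras}
Let $\E\colon A\to D$ be a conditional expectation, let $\eta\colon D\to D$ be completely positive, and put $\phi:=\eta\circ\E$. Let $\mathfrak F$ be the Fock module over $A$ of the correspondence $A\otimes_\phi A$, with vacuum $\Omega$, and let $\ell$ be the creation operator of $1\otimes1$. Then
\begin{equation}\label{eq:toep}
\ell^*a\ell=\phi(a),\qquad\ell^*a\Omega=0\qquad(a\in A),
\end{equation}
and $\cT(A,\eta):=\Cs(A,\ell)$ is universal for the first of these relations \cite{Pim97,FR99}. Put $s:=\ell+\ell^*$ and $\cS(A,\eta):=\Cs(A,s)$. We extend $\E$ by $\E(x):=\E(\langle\Omega,x\Omega\rangle)$. If $\E$ is non-degenerate on $A$, then $\cS(A,\eta)$ is the reduced amalgamated free product of $A$ and $\Cs(D,s)$ \cite{Shl98,Shl99}.

For $D=\C$ and $\eta=\id$ we write $\cT(A)$ and $\cS(A)$. In this case $s$ has the semicircle law $\mu$. For a subalgebra $S\subseteq A$ we have $\cT(S)\subseteq\cT(A)$, because the Fock module of $S$ is an invariant subspace of that of $A$.

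Throughout, $f(t):=\exp(2\pi i\mu((-\infty,t]))$. This function is continuous, and it is a Haar unitary with respect to $\mu$. For any isometry $L$, the classical Toeplitz relations therefore give
\begin{equation}\label{eq:f}
(1-LL^*)\,f(L+L^*)\,(1-LL^*)=0 .
\end{equation}

\section{An intrinsic compression criterion}

We begin with the necessity of condition (b).

\begin{lemma}\label{lem:nec}
Let $a,e\in A_1$ be contractions with $e\ge0$, and let $c\in\ker\E_2$ be selfadjoint. In $(A_1,\E_1)\star_D(A_2,\E_2)$ one has
\[
\bigl\|e\bigl(cac-\E_2(c\E_1(a)c)\bigr)e\bigr\|\le4\|c\|^2\|\E_1(e)\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $Z:=cac-\E_2(c\E_1(a)c)$, and let $p$ be the projection onto the words starting in $A_2$. By \eqref{eq:t} we have $p^\perp Zp^\perp=0$, so $Z=pZ+p^\perp Zp$. Now use $\|Z\|\le2\|c\|^2$ and $\|ep\|^2=\|\E_1(e^2)p\|\le\|\E_1(e)\|$.
\end{proof}

The next lemma turns an approximate Toeplitz relation into an exact one.

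\begin{lemma}\label{lem:dil}
Let $A$ act unitally on $\cH$. Let $L,h\in\cB(\cH)$, where $h$ is a positive contraction commuting with $D$, and suppose that $L^*aL=\phi(a)h$ for all $a\in A$. Then there is a representation $\sigma$ of $\cT(A,\eta)$ on a Hilbert space containing $\cH$ such that, for all $a\in A$ and $\xi\in\cH$,
\[
\sigma(a)\xi=a\xi,\qquad\|\sigma(s)\xi-(L+L^*)\xi\|\le\|\eta\|^{1/2}\|(1-h)^{1/2}\xi\| .
\]
\end{lemma}

\begin{proof}
The space $\mathfrak F\otimes_A\cH$ contains $\cH$ as its zeroth summand. This summand reduces $A$ and is orthogonal to the range of $\ell\otimes1$. Hence
\[
\widehat L:=(L\oplus0)+(\ell\otimes1)\bigl((1-h)^{1/2}\oplus1\bigr)
\]
satisfies $\widehat L^*a\widehat L=\phi(a)$, and universality gives $\sigma$ with $\sigma(\ell)=\widehat L$. For $\xi\in\cH$ we have $\widehat L^*\xi=L^*\xi$ and $\widehat L\xi=L\xi+(\ell\otimes1)(1-h)^{1/2}\xi$. Since $\|\ell\|^2=\|\eta\|$, the estimate follows.
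\end{proof}

We now prove the central limit theorem on which everything rests. A \emph{polynomial over} $\cE_0$ is a finite sum of words $a_0Ya_1\cdots Ya_m$ in one selfadjoint variable $Y$, with $a_j\in\cE_0$.

\begin{proposition}\label{prop:clt}
Let $D\subseteq\cE_0\subseteq\dots\subseteq\cE_n$ be unital \Cs-algebras, let $\E\colon\cE_n\to D$ be a possibly degenerate conditional expectation, and put $J_k:=J(\cE_k)$. Suppose that, for $1\le k\le n$, we have $\cE_k=\Cs(\cE_{k-1},y_k)$ with $y_k$ selfadjoint, $\|y_k\|\le K$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Cs(D,y_k)$ is free from $\cE_{k-1}$, $\E(y_k)=0$, and $\E(y_kdy_k)=\eta(d)$ for $d\in D$;
\item $e(y_kay_k-\phi(a))e'=0$ for $a\in\cE_{k-1}$ and $e,e'\in J_{k-1}$, where $\phi:=\eta\circ\E$.
\end{enumerate}
Then $x:=n^{-1/2}\sum_{k=1}^ny_k$ satisfies $\|x\|\le6K$. Moreover, for $s\in\cT(\cE_0,\eta)$ and every polynomial $P$ over $\cE_0$,
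\begin{equation}\label{eq:clt}
\|P(x)\|\le\|P(s)\|+\frac C{\sqrt n},\qquad\|\E(P(x))-\E(P(s))\|\le\frac C{\sqrt n},
\end{equation}
where $C$ depends only on $P$ and $K$.
\end{proposition}

\begin{proof}
Note that $\|\eta\|\le K^2$, and that the algebras $\cE_0,\Cs(D,y_1),\dots,\Cs(D,y_n)$ are free. Put $\fX_k:=L^2(\cE_k,\E)$. For $1\le i\le k$ we have the operators $p_i,t_i\in\cB(\fX_k)$ of Subsection~\ref{sub:free}, with $C_0=\cE_0$.

\smallskip
\emph{Step 1: moments.} On $\fX_n$ put $t:=n^{-1/2}\sum_it_i$. By \eqref{eq:comp} and \eqref{eq:t}, for $a\in\cE_0$,
\[
\|x-(t+t^*)\|\le\frac K{\sqrt n},\qquad t^*at=\phi(a)\Bigl(1-\frac1n\sum_ip_i\Bigr),\qquad t^*a\Omega=0 .
\]
Expand $P(t+t^*)$ into words and repeatedly replace subwords $t^*at$ by $\phi(a)$. The total error is $O(1/n)$. In each remaining word every $t$ precedes every $t^*$, so its vacuum expectation vanishes unless neither letter occurs. By \eqref{eq:toep}, the same procedure computes $\E(P(s))$. This proves the second estimate in \eqref{eq:clt}.

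\smallskip
\emph{Step 2: a filtration.} Represent $\cE_n$ faithfully and unitally on $\cH$. For $0\le k\le n$ let $P_k$ be the projection onto $\overline{J_k\cH}$, and put $P_{n+1}:=1$. Then $P_k$ commutes with $\cE_k$, and the $P_k$ increase by \eqref{eq:null}. For $1\le k\le n+1$ put $q_k:=P_k-P_{k-1}$ and $\cG_k:=q_k\cH$. The space $\cG_k$ reduces $\cE_{k-1}$, and $J_{k-1}$ acts on it as zero.

Let $1\le k\le n$. Applying (b) with $a=e'e'^*$ gives $ey_ke'=0$ for all $e,e'\in J_{k-1}$. Hence $P_{k-1}y_kP_{k-1}=0$. Since $y_k$ commutes with $P_k$, the operator $T_k:=y_kP_{k-1}$ has range in $\cG_k$, and
\begin{equation}\label{eq:yk}
y_k=T_k+T_k^*+q_ky_kq_k+\sum_{j=k+1}^{n+1}y_kq_j .
\end{equation}
Condition (b) also gives
\begin{equation}\label{eq:Tk}
T_k^*aT_k=\phi(a)P_{k-1}\qquad(a\in\cE_{k-1}).
\end{equation}
We put $T_{n+1}:=0$.

\smallskip
\emph{Step 3: enlarging the blocks.} Fix $1\le k\le n+1$. We construct a Hilbert space $\widetilde\cG_k\supseteq\cG_k$ and a unital representation $\sigma_k$ of $\cB(\fX_{k-1})$ on it such that
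\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma_k(a)\xi&=a\xi&&(a\in\cE_{k-1},\ \xi\in\cG_k),\\
\sigma_k(p_i)\,aT_k&=0&&(a\in\cE_0,\ 1\le i<k).
\end{aligned}
\end{equation}

Let $\mathcal N$ be the closed span of $DT_k\cH$, and let $\mathcal M\subseteq\cG_k$ be the closed span of $\cE_{k-1}\mathcal N$. For $a\in\cE_{k-1}$ and $d,d'\in D$ we have $\phi(dad')=\phi(d\E(a)d')$. So \eqref{eq:Tk} gives $\langle\zeta,a\zeta'\rangle=\langle\zeta,\E(a)\zeta'\rangle$ for $\zeta,\zeta'\in\mathcal N$. Therefore $a\Omega\otimes\zeta\mapsto a\zeta$ is a unitary $\fX_{k-1}\otimes_D\mathcal N\to\mathcal M$ that intertwines the actions of $\cE_{k-1}$. Through it, $\cB(\fX_{k-1})$ acts on $\mathcal M$. The second identity in \eqref{eq:sigma} holds for this action because $p_ia\Omega=0$.

On $\cG_k\ominus\mathcal M$, the action of $\cE_{k-1}$ factors through $\cE_{k-1}/J_{k-1}\subseteq\cB(\fX_{k-1})$. Every representation of a \Cs-subalgebra is contained in the restriction of a representation of the ambient algebra. We may thus extend this action to $\cB(\fX_{k-1})$ on a larger space. Let $\sigma_k$ be the direct sum of the two representations.

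\smallskip
\emph{Step 4: a creation operator.} The algebra $\cE_0$ acts on
\[
\widetilde\cH:=P_0\cH\oplus\widetilde\cG_1\oplus\dots\oplus\widetilde\cG_{n+1}\supseteq\cH .
\]
We extend operators on $\cH$ or $\widetilde\cG_k$ by zero. For $1\le i\le n$ define
\[
L_i:=T_i+\sum_{k=i+1}^{n+1}\sigma_k(t_i),\qquad h_i:=P_{i-1}+\sum_{k=i+1}^{n+1}\sigma_k(p_i^\perp).
\]
Each $h_i$ is a projection commuting with $D$. We claim that
\begin{equation}\label{eq:Li}
L_i^*aL_j=\delta_{ij}\,\phi(a)h_i\qquad(a\in\cE_0).
\end{equation}
Indeed, $\cE_0$ preserves each $\widetilde\cG_k$, so only terms with range in the same block interact. The terms with range in $\widetilde\cG_k$ are $T_k$ and the $\sigma_k(t_i)$ with $i<k$. Since $t_i=p_it_i$, the mixed products $\sigma_k(t_i)^*aT_k$ vanish by \eqref{eq:sigma}. The other products are given by \eqref{eq:Tk} and \eqref{eq:t}. This proves \eqref{eq:Li}.

Put $L:=n^{-1/2}\sum_iL_i$ and $h:=n^{-1}\sum_ih_i$, so that $L^*aL=\phi(a)h$. Let $\xi\in\cH$. By \eqref{eq:yk}, \eqref{eq:sigma} and \eqref{eq:t},
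\[
\sqrt n\,\bigl(x-(L+L^*)\bigr)\xi=\sum_{i=1}^nq_iy_iq_i\xi+\sum_{k=2}^{n+1}\sum_{i<k}\sigma_k(p_iy_ip_i)\xi .
\]
Each of the two sums on the right is block diagonal, so the right-hand side has norm at most $2K\|\xi\|$. Furthermore,
\[
n\langle\xi,(1-h)\xi\rangle=\sum_{i=1}^n\|q_i\xi\|^2+\sum_{k=2}^{n+1}\sum_{i<k}\|\sigma_k(p_i)\xi\|^2\le2\|\xi\|^2 .
\]
Lemma~\ref{lem:dil} now gives a representation $\sigma$ of $\cT(\cE_0,\eta)$ on a space containing $\cH$, extending the action of $\cE_0$, with
\[
\|\sigma(s)\xi-x\xi\|\le\frac{4K}{\sqrt n}\,\|\xi\|\qquad(\xi\in\cH).
\]
As $\|s\|\le2K$, we get $\|x\|\le6K$. The space $\cH$ is invariant under $\cE_0$ and $x$. Replacing one letter at a time therefore gives $\|\sigma(P(s))\xi-P(x)\xi\|\le Cn^{-1/2}\|\xi\|$. This is the first estimate in \eqref{eq:clt}.
\end{proof}

An element that is free on small corners produces arbitrarily long chains of this kind.

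\begin{proposition}\label{prop:transfer}
Let $X\subseteq A$ be a real subspace of selfadjoint elements, and let $y\in X^\cU$ be free on small corners with variance $\eta$. For every ultrafilter $\cV$ there are an ultrafilter $\cW$ and a unital $\ast$-homomorphism $\theta\colon\cS(A^\cV,\eta^\cV)\to A^\cW$ with
\[
\theta|_A=\Delta,\qquad\E^\cW\circ\theta=\theta\circ\E^\cV,\qquad\theta(s)\in X^\cW,
\]
and with $\theta(B^\cV)\subseteq B^\cW$ for every \Cs-subalgebra $B\subseteq A$.
\end{proposition}

\begin{proof}
Put $\cV_0:=\cV$, $\cV_k:=\cU\otimes\cV_{k-1}$ and $Q_k:=A^{\cV_k}$. For $k\ge1$ we have $Q_k=(A^\cU)^{\cV_{k-1}}$, so the inclusion $A\subseteq A^\cU$ induces an inclusion $Q_{k-1}\subseteq Q_k$. Let $y_k\in(A^\cU)^{\cV_{k-1}}$ be the class of the constant family $y$. Put $\cE_0:=Q_0$ and $\cE_k:=\Cs(\cE_{k-1},y_k)\subseteq Q_k$. We check the hypotheses of Proposition~\ref{prop:clt} over $D_0:=D^\cV$, with variance $\eta^\cV$ and $K=\|y\|$.

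Write $C:=\Cs(D,y)$. Centred elements of an ultrapower have centred representing families. Hence $Q_{k-1}$ and $C^{\cV_{k-1}}$ are free in $Q_k$. The algebra $\Cs(D_0,y_k)$ lies in the copy of $C^\cV$ inside $C^{\cV_{k-1}}$, so $\E$ maps it into $D_0$. By induction, $\E(\cE_k)=D_0$, and hypothesis (a) holds.

Let $a\in Q_{k-1}$ and $Z:=y_kay_k-\eta^{\cV_{k-1}}(\E(a))$. Applying condition (b) of the definition to representing families shows that $gZg=0$ for every positive $g\in Q_{k-1}$ with $\E(g)=0$. For $e,e'\in J(\cE_{k-1})$ we may take $g=e^*e+e'e'^*$, and then $eZe'=0$. This is hypothesis (b).

We obtain $x_n\in X^{\cV_n}$ with $\|x_n\|\le6K$ satisfying \eqref{eq:clt}. Let $A^\cW$ be the ultraproduct of the $Q_n$ along a free ultrafilter on $\mathbb N$, and let $x\in X^\cW$ be the class of $(x_n)$. By \eqref{eq:clt}, the assignment $P(s)\mapsto P(x)$ is well defined, contractive and expectation preserving. Its continuous extension is $\theta$.
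\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If (i) holds, then $y:=\theta(s)$ satisfies (ii) by Lemma~\ref{lem:nec}. Conversely, apply Proposition~\ref{prop:transfer} with $\cV$ principal. The resulting map is injective because the expectation on $\cS(A,\eta)$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For (i)$\,\Rightarrow\,$(ii), take $\pi=\theta|_{A_2}$ and use Lemma~\ref{lem:nec}. Under \eqref{eq:star}, (ii) implies (iii) with $y=\pi(c)$. The last assertion of the theorem is Proposition~\ref{prop:example} below. It remains to prove (iii)$\,\Rightarrow\,$(i).

Apply Proposition~\ref{prop:transfer} with $\cV=\cU$ and $X$ the selfadjoint part of $B$. This gives $\theta\colon\cS(A_1^\cU,\id)\to A_1^\cW$. We work in $\cT(A_1^\cU,\id)$. There $\ell$ is an isometry, and $\ell^*d\ell=d$ for all $d\in D^\cU$. Expanding $(d\ell-\ell d)^*(d\ell-\ell d)$ shows that $\ell$ commutes with $D^\cU$. Thus $p:=\ell\ell^*$ satisfies
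\[
pap=\E(a)p,\qquad pa\Omega=0\qquad(a\in A_1^\cU).
\]

The unitary $u:=f(s)$ commutes with $D$, and $p^\perp u=p^\perp up$ by \eqref{eq:f}. Define $\sigma_2(b):=u\pi(b)u^*$ for $b\in A_2$. Then $\sigma_2$ fixes $D$, and
\[
p^\perp\sigma_2(b)p^\perp=p^\perp u\,p\pi(b)p\,u^*p^\perp=\E_2(b)p^\perp .
\]
By Theorem~\ref{thm:has}, the inclusion of $A_1$ and $\sigma_2$ extend to a $\ast$-homomorphism $\sigma$ from $(A_1,\E_1)\star_D(A_2,\E_2)$ to $\cS(A_1^\cU,\id)$.

We check that $\sigma$ preserves expectations, as in \cite[Proposition 2.3]{KP26}. Let $w=a_0b_1a_1\cdots b_ma_m$ with $m\ge1$, where $a_j\in A_1$, $b_j\in\ker\E_2$, and $a_1,\dots,a_{m-1}$ are centred. The vectors $a_m\Omega$ and $a_0^*\Omega$ lie in the range of $p^\perp$. Each $\sigma_2(b_j)$ maps the range of $p^\perp$ into that of $p$, and each centred $a_j$ does the reverse. Hence $\langle\Omega,\sigma(w)\Omega\rangle=0$. These words have expectation zero in the free product, and together with $A_1$ they span a dense subspace.

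So $\theta\circ\sigma$ preserves expectations and is therefore injective. It fixes $A_1$, and it maps $A_2$ into $\theta(\Cs(B^\cU,s))\subseteq B^\cW$.
\end{proof}

\begin{remark}\label{rem:constant}
Let $c$ be as in \eqref{eq:star}, and let $\pi$ be admissible with $\pi(A_2)$ free from $A_1$. Suppose that there is a constant $C$ with
\[
\|a_0+a_1\pi(c)a_2\pi(c)a_3\|\le C\,\|a_0+a_1ca_2ca_3\|\qquad(a_0,\dots,a_3\in A_1),
\]
where the right-hand side is computed in the reduced free product. By Lemma~\ref{lem:nec}, $\pi(c)$ is free on small corners. Hence statement (i) of Theorem~\ref{thm:A} holds, whatever the value of $C$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Write $R:=\cB(\ell^2)$. Suppose that $\theta\colon A\star A_2\to A^\cU$ witnesses complete selflessness, and choose $c\in A_2$ as in \eqref{eq:star}. The algebra $(A\star A_2)\otimes R$ is the reduced free product of $A\otimes R$ and $A_2\otimes R$ over $R$. It maps to $(A\otimes R)^\cU$ by an expectation-preserving $\ast$-homomorphism. By Lemma~\ref{lem:nec}, $y:=\theta(c)$ is as required.

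Conversely, apply Theorem~\ref{thm:B} to $A\otimes R$, with $X$ the selfadjoint part of $B\otimes1$. The Fock module is an exterior tensor product, so $\cS(A\otimes R,\id)=\cS(A)\otimes R$. We obtain an embedding $\cS(A)\otimes R\to(A\otimes R)^\cW$ that fixes $A\otimes R$ and sends $s\otimes1$ to $x\otimes1$ with $x\in B^\cW$. It restricts to a state-preserving embedding $\theta\colon\cS(A)\to A^\cW$, and it is the continuous extension of $\theta\odot\id_R$. A finite sum of elementary tensors involves only a separable coefficient algebra, which embeds into $R$. So continuity holds for every coefficient algebra.
\end{proof}

\section{Selfless inclusions of tracial \texorpdfstring{\Cs}{C*}-algebras}

In this section $B\subseteq(A,\tau)$ and $\cU$ are as in Theorem~\ref{thm:C}. Put $M:=\pi_\tau(A)''$, $N:=\pi_\tau(B)''$ and $J:=\{x\in A^\cU\mid\tau(x^*x)=0\}$. The quotient $A^\cU/J$ is the tracial ultrapower $M^\cU$, and the image of $B^\cU$ in it is $N^\cU$ \cite[Theorem 3.3]{KR14}. We write $\dot x$ for the image of $x\in A^\cU$. For a \Cs-subalgebra $S\subseteq A^\cU$, traciality gives $J(S)=S\cap J$.

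We use Kirchberg's $\varepsilon$-test \cite[Lemma 3.1]{KR14}. It states that countably many conditions on a bounded element of $B^\cU$, each asserting that an ultralimit of functions of the coordinates vanishes, can be met exactly once every finite subfamily can be met approximately. We also use Popa's theorem.

\begin{theorem}[{\cite{Pop95}, \cite[Theorem 0.1]{Pop14}}]\label{thm:popa}
Let $N\subseteq M$ be $\mathrm{II}_1$ factors with $N'\cap M=\C$. For every separable \Cs-subalgebra of $M^\cU$, there is a Haar unitary in $N^\cU$ that is free from it.
\end{theorem}

For $r\ge3$, fix continuous functions $f_1,\dots,f_r\colon\mathbb T\to[0,1]$ with $\sum_if_i^2=1$ and with the following properties. Each $f_i$ is supported in an arc $I_i$ of normalised length $2/r$. At most two of the $f_i$ are non-zero at any point, and the set where two are non-zero has measure at most $1/r$. In particular, $\sum_if_i\le\sqrt2$.

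\begin{lemma}\label{lem:y}
Assume statement \textup{(ii)} of Theorem~\ref{thm:C}, and let $S\subseteq A^\cU$ be a separable unital \Cs-subalgebra. Then there is a selfadjoint $y\in B^\cU$, free from $S$, with $\|y\|\le2$, $\tau(y)=0$, $\tau(y^2)=1$, and
\[
e(yay-\tau(a))e'=0\qquad(a\in S,\ e,e'\in S\cap J).
\]
\end{lemma}

\begin{proof}
For an element $z$ write $z^+:=z$ and $z^-:=z^*$. We shall find $z\in B^\cU$ with $\|z\|\le\sqrt2$ and the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\|z^*z-1\|_2=0$.
\item $\tau(z^{\epsilon_1}a_1\cdots z^{\epsilon_k}a_k)=0$ whenever $k\ge1$, $a_j\in S$, and $\tau(a_j)=0$ for each $j$ with $\epsilon_j\ne\epsilon_{j+1}$. Here $\epsilon_{k+1}:=\epsilon_1$.
\item For $a\in S$ and $e,e'\in S\cap J$, the element $ez^\epsilon az^{\epsilon'}e'$ equals $\tau(a)ee'$ if $\epsilon\ne\epsilon'$, and it vanishes if $\epsilon=\epsilon'$.
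\end{enumerate}
Properties (1) and (2) determine all mixed moments of $\dot z$ and $\dot S$, and a free Haar unitary has these properties. So $\dot z$ is a Haar unitary free from $\dot S$, and $y:=(z+z^*)/\sqrt2$ is as required. By separability and the $\varepsilon$-test, it suffices to meet finitely many instances of (1)--(3) approximately.

\smallskip
\emph{The construction.} Since $N'\cap M=\C$ and $M$ is infinite-dimensional, $N$ and $M$ are $\mathrm{II}_1$ factors. Apply Theorem~\ref{thm:popa} twice and lift unitaries. This gives Haar unitaries $w,v\in B^\cU$ such that $w$ is free from $S$ and $v$ is free from $S':=\Cs(S,w)$.

Fix $r\ge3$. Choose unitaries $u_1,\dots,u_r\in B^\cU$ commuting with $v$, one after another, such that
\begin{equation}\label{eq:disp}
eu_i^\pm e'=0\qquad(e,e'\in S_i\cap J),\qquad\text{where }S_i:=\Cs(S',v,u_1,\dots,u_{i-1}).
\end{equation}
This is possible by applying (ii) to a strictly positive element of $S_i\cap J$. For signs $\lambda_1,\dots,\lambda_r\in\{\pm1\}$ put
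\[
b_i:=f_i(v)u_i,\qquad b:=\sum_{i=1}^r\lambda_ib_i,\qquad z:=bw .
\]
Writing $b_i=f_i(v)^{1/2}u_if_i(v)^{1/2}$ shows that $\|b\|\le\|\sum_if_i\|\le\sqrt2$. The element $\dot b^*\dot b-1$ is a contraction supported on the spectral projection of $\dot v$ for the overlap set. Hence $\|z^*z-1\|_2\le r^{-1/2}$, which takes care of (1).

In a product $z^\epsilon az^{\epsilon'}$, the factor between $b^\epsilon$ and $b^{\epsilon'}$ is
\begin{equation}\label{eq:g}
g=wa,\quad waw^*,\quad a,\quad aw^*\qquad\text{for }(\epsilon,\epsilon')=(+,+),\ (+,-),\ (-,+),\ (-,-).
\end{equation}
Thus $g\in S'$, with $\tau(g)=0$ if $\epsilon=\epsilon'$ and $\tau(g)=\tau(a)$ otherwise.

Let $\chi_i\in M^\cU$ be the spectral projection of $\dot v$ for $I_i$. We claim that
\begin{equation}\label{eq:pave}
\|\chi_i\dot g\chi_j\|\le(8/r)^{1/2}\|g\|\qquad(g\in S',\ \tau(g)=0).
\end{equation}
To see this, use \eqref{eq:comp} with $C_0=\mathrm W^*(\dot v)$ and $C_1=\dot S'$. The GNS representation is faithful because the trace is. There $\dot g=p_1\dot g+p_1^\perp\dot gp_1$ and $\|\chi_ip_1\|^2\le\tau(\chi_i)=2/r$, which gives \eqref{eq:pave}.

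\smallskip
\emph{Property \textup{(2)}.} By \eqref{eq:g} and traciality, each moment in (2) has the form $\tau(b^{\epsilon_1}g_1\cdots b^{\epsilon_k}g_k)$ with centred $g_j\in S'$. Since $\dot b_i=\chi_i\dot b_i\chi_i$, estimate \eqref{eq:pave} gives
\[
|\tau(b_{i_1}^{\epsilon_1}g_1\cdots b_{i_k}^{\epsilon_k}g_k)|\le\frac2r\Bigl(\frac8r\Bigr)^{k/2}\prod_j\|g_j\| .
\]
Now choose the signs $\lambda_i$ independently and uniformly. In the mean square of the moment, only those $2k$-tuples of indices survive in which every value occurs an even number of times. There are at most $(2k)!\,r^k$ such tuples, so the mean square is $O(r^{-2})$. Hence one choice of signs makes any given finite family of these moments $O(1/r)$.

\smallskip
\emph{Property \textup{(3)}.} This holds approximately for every choice of signs. Let $e,e'\in S'\cap J$ and $g\in S'$. If $i\ne j$, then $eb_i^\epsilon gb_j^{\epsilon'}e'=0$ by \eqref{eq:disp} for the larger index, because $J$ is an ideal. Consequently,
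\begin{equation}\label{eq:diag}
eb^\epsilon gb^{\epsilon'}e'=\sum_ief_i(v)^{1/2}\,u_i^\epsilon\,g_i\,u_i^{\epsilon'}\,f_i(v)^{1/2}e',\qquad g_i:=f_i(v)^{1/2}gf_i(v)^{1/2}.
\end{equation}
For $g=1$ and $\epsilon\ne\epsilon'$, the right-hand side equals $\sum_ief_i(v)^2e'=ee'$.

Suppose instead that $g$ is centred. By \eqref{eq:pave}, there is $g_i'\in S_1$ with $g_i-g_i'\in J$ and $\|g_i'\|\le(8/r)^{1/2}\|g\|$. By \eqref{eq:disp}, replacing $g_i$ with $g_i'$ does not change \eqref{eq:diag}. Since $\sum_if_i\le\sqrt2$, we conclude that
\[
\|eb^\epsilon gb^{\epsilon'}e'\|\le4r^{-1/2}\|e\|\|g\|\|e'\| .
\]
Apply these two cases to the scalar and centred parts of the elements \eqref{eq:g}, absorbing the outer letters $w$ and $w^*$ into $e$ and $e'$. This gives (3) up to $O(r^{-1/2})$. Letting $r\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(ii)$\,\Rightarrow\,$(i). Let $\cE_0\subseteq A$ be a separable unital \Cs-subalgebra and let $n\ge1$. Applying Lemma~\ref{lem:y} $n$ times gives a chain $\cE_0\subseteq\dots\subseteq\cE_n\subseteq A^\cU$ as in Proposition~\ref{prop:clt}, with $D=\C$, $\eta=\id$, $K=2$ and $y_k\in B^\cU$. We obtain a selfadjoint $x_{\cE_0,n}\in B^\cU$ of norm at most $12$ satisfying \eqref{eq:clt}. Since $\cT(\cE_0)\subseteq\cT(A)$, the norm of $P(s)$ may be computed in $\cS(A)$.

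Let $\cW$ be a cofinal ultrafilter on the directed set of pairs $(\cE_0,n)$, and let $x\in(B^\cU)^\cW$ be the class of $(x_{\cE_0,n})$. Then $P(s)\mapsto P(x)$ extends to a state-preserving embedding $\cS(A)\to(A^\cU)^\cW$ that fixes $A$. So the inclusion is selfless.

\smallskip
(i)$\,\Rightarrow\,$(iii). Restrict a witnessing embedding to $\Cs(B,a)\star A_2$. This is a subalgebra of $A\star A_2$ by \cite{BD01}.

\smallskip
(iii)$\,\Rightarrow\,$(ii). Let $a\in A$ be positive. By Lemma~\ref{lem:nec} and Theorem~\ref{thm:B}, the algebra $\cS(\Cs(B,a))$ embeds trace-preservingly into an ultrapower of $\Cs(B,a)$. The embedding fixes $\Cs(B,a)$ and maps $\Cs(B,s)$ into the corresponding ultrapower of $B$. Passing to coordinates, we may thus replace a unitary of $\Cs(B,s)$ by a unitary of $B$, while changing finitely many norms and traces of polynomials over $\Cs(B,a)$ as little as we wish.

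The elements $f(s)^kaf(s)^{-k}-\tau(a)$, $k\in\mathbb Z$, are orthogonal in $L^2$. Hence $\tau(a)$ lies in the $\|\cdot\|_2$-closed convex hull of the conjugates of $a$ by unitaries of $B$. For $z\in N'\cap M$ it follows that $\tau(za)=\tau(z)\tau(a)$. As $a$ was arbitrary, $N'\cap M=\C$.

Now let $v=(v_j)_{j\to\cU}$ and $e=(e_j)_{j\to\cU}$ be as in (ii), with $v_j\in B$ unitary and $e_j\in A$ positive. For $m\ge1$ put
\[
L:=m^{-1/2}\sum_{k=1}^mv^k\ell v^{-k}\in\cT(A)^\cU .
\]
Since $v$ is a Haar unitary, $L^*L=1$. Since $\tau(e^2)=0$, we have $eL=0$. By \eqref{eq:f}, the unitary $u_m:=f(L+L^*)$ therefore satisfies $eu_me=0$. Moreover, $\|vLv^*-L\|\le2m^{-1/2}$, so $\|u_mv-vu_m\|\to0$ as $m\to\infty$.

The coordinates of $u_m$ are the unitaries $f(m^{-1/2}\sum_kv_j^ksv_j^{-k})\in\Cs(B,s)$. In the $j$-th coordinate, apply the replacement above with $a=e_j$. This gives a unitary $u_m'\in B^\cU$ with $eu_m'e=0$ and $\|u_m'v-vu_m'\|=\|u_mv-vu_m\|$. The $\varepsilon$-test now yields $u$.
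\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Let $F\colon A\to A_0$ be the expectation, with $a\le\lambda F(a)$ for $a\ge0$. Let $v$ and $e$ be as in Theorem~\ref{thm:C}(ii), and put $e_0:=F^\cU(e^2)^{1/2}\in A_0^\cU$. Then $\tau(e_0)=0$ and $e^2\le\lambda e_0^2$. Theorem~\ref{thm:C}, applied to $B\subseteq A_0$, gives a unitary $u\in B^\cU$ commuting with $v$ such that $e_0ue_0=0$. Then $\|eue\|\le\lambda\|e_0ue_0\|=0$, so Theorem~\ref{thm:C} applies to $B\subseteq A$.

For groups, take $B=A_0=\Cs_{\mathrm r}(\Lambda)$. This algebra is selfless by \cite[Theorem A]{Bel26}. Since $\Gamma$ is ICC and $\Lambda$ has finite index, all non-trivial $\Lambda$-conjugacy classes in $\Gamma$ are infinite. Hence $L(\Lambda)'\cap L(\Gamma)=\C$.
\end{proof}

\begin{remark}\label{rem:robert}
We explain how Theorem~\ref{thm:C} recovers \cite[Theorem 1.1]{Rob26}. Let $B=A$ be simple and monotracial with strict comparison. Then $M$ is a factor. As recalled in \cite{Rob26}, $A^\cU$ has strict comparison with respect to $\tau^\cU$, and $J$ is a $\sigma$-ideal. Given $v$ and $e$, the latter property provides positive contractions $d,d'\in J$ commuting with $v$, with $de=e$ and $d'd=d$.

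Choose non-zero positive functions $g_i$ with pairwise disjoint supports contained in the arcs $I_i$. By strict comparison there are $t_i\in\overline{g_i(v)(1-d')A^\cU}$ with $\|t_i^*t_i-f_i(v)^2d\|\le r^{-3}$. The $t_i$ have orthogonal ranges, so $t:=\sum_it_i$ satisfies $dt=0$ and $\|t^*t-d\|\le r^{-2}$. Comparing $vt_i$ and $t_iv$ with $\zeta_it_i$, where $\zeta_i\in I_i$, gives $\|vt-tv\|=O(1/r)$.

The $\varepsilon$-test yields $t$ commuting with $v$ such that $t^*t=d$ and $dt=0$. For $h:=t+t^*$ we get $h^2e=e$ and $ehe=0$. Thus $u:=\exp(i\pi h/2)$ commutes with $v$ and satisfies $eue=0$.
\end{remark}

\section{The hypothesis on the second factor}

The following example completes the proof of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:example}
There are separable $A_1,A_2$ with non-degenerate conditional expectations onto $D=\C^2$ such that statement \textup{(ii)} of Theorem~\ref{thm:A} holds with $B=A_1$, but no $\ast$-homomorphism from $(A_1,\E_1)\star_D(A_2,\E_2)$ to an ultrapower of $A_1$ fixes $A_1$.
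\end{proposition}

\begin{proof}
\emph{The algebras.} Let $\cT_0\subseteq\cB(\ell^2)$ be the classical Toeplitz algebra, and put $A_2:=\cT_0\oplus\C$. Let $S\in\cT_0\oplus0$ be the unilateral shift, so that $e_0:=S^*S-SS^*$ is the projection onto $\C\delta_0$. Set $D:=\C e_0+\C e_0^\perp$ and
\[
\E_2(x,\lambda):=\langle\delta_0,x\delta_0\rangle e_0+\lambda e_0^\perp .
\]
This expectation is non-degenerate.

Let $\cH$ have an orthonormal basis consisting of $\Omega$, vectors $\xi_{j,k}$ for $j,k\ge1$, and vectors $\xi'_{j,k}$ for $1\le k\le j$. Identify the closed span $\cH_j$ of $\Omega,\xi_{j,1},\xi_{j,2},\dots$ with $\ell^2$, in this order, and define $\pi_j(x,\lambda):=x\oplus\lambda1$ on $\cH_j\oplus\cH_j^\perp$. The $\pi_j$ agree on $D$, and we identify $e_0$ with the projection onto $\C\Omega$. Let $g$ be the selfadjoint operator that annihilates $\Omega$, interchanges $\xi_{j,k}$ and $\xi'_{j,k}$ for $k\le j$, and fixes $\xi_{j,k}$ for $k>j$.

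Let $I$ be the non-unital \Cs-algebra generated by the compact operators $\cK$ and the $\pi_j(S)$. Modulo $\cK$, the $\pi_j(S)$ are normal and mutually orthogonal, $g\pi_j(S)=\pi_j(S)=\pi_j(S)g$, and $g^2=1$. Hence
\[
A_1:=I+\C1+\C g
\]
is a \Cs-algebra with ideal $I$, and $A_1/\cK$ is commutative.

Let $r_j$ be the projection onto $\cH_j\ominus\C\Omega$. Checking on generators shows that $\|xr_j\|\to0$ for every $x\in I$. So $\psi(a):=\lim_j\langle\xi_{j,1},a\xi_{j,1}\rangle$ is a state on $A_1$ that vanishes on $I+\C g$. In particular, $A_1/I\cong\C^2$. Put
\[
\E_1(a):=\langle\Omega,a\Omega\rangle e_0+\psi(a)e_0^\perp .
\]
This expectation is non-degenerate because $\cK\subseteq A_1$, and $\E_1\circ\pi_j=\E_2$. For a free ultrafilter $\cU$ on $\mathbb N$, the map $\pi:=(\pi_j)_{j\to\cU}$ is thus admissible.

\smallskip
\emph{Freeness.} For centred $c\in A_2$, the operator $\pi_j(c)$ lies in $I$ and is supported on $\cH_j$. A centred element of $A_1$ has the form $x+\beta g$ with $x\in I$ and $\langle\Omega,x\Omega\rangle=0$. The compression of $x$ to $\cH_j$ tends to zero in norm. The compression of $g$ is the projection onto the closed span of the $\delta_k$ with $k>j$, which tends to zero strongly on $\ell^2$.

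Consider an alternating product of centred elements of $A_1$ and $\pi_j(A_2)$ containing letters of both kinds. It lies in $I$, so $\psi$ vanishes on it. Its coefficient at $\Omega$ is unchanged if all letters are compressed to $\cH_j$, and hence tends to zero. So $\pi(A_2)$ is free from $A_1$.

\smallskip
\emph{Small corners.} Let $e=x+\alpha1+\beta g$, with $x\in I$, be a positive contraction with $\|\E_1(e)\|\le\delta\le1$. Positivity in $A_1/I$ gives $|\beta|\le\alpha\le\delta$. Also $\|e\Omega\|\le\sqrt\delta$. Therefore $\limsup_j\|e(e_0+r_j)\|\le3\sqrt\delta$.

For a centred selfadjoint $c\in A_2$ and a contraction $a\in A_1$, the operator
\[
\pi_j(c)a\pi_j(c)-\E_2(c\E_1(a)c)
\]
is supported on $\cH_j$ and has norm at most $2\|c\|^2$. In $A_1^\cU$, its compression by $e$ thus has norm at most $18\|c\|^2\delta$. So statement (ii) holds.

\smallskip
\emph{No embedding exists.} Put $q:=SS^*$, so that $\E_2(q)=0=\E_1(g)$. In the reduced free product, \eqref{eq:comp} gives $q=p_1qp_1$ and $p_1gp_1=0$. Hence $qgq=0$.

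Suppose that $\theta$ is a $\ast$-homomorphism into $A_1^\cW$ that fixes $A_1$. The quotient $A_1^\cW/\cK^\cW$ is commutative, and $g$ is unitary in it. So $\theta(q)g\theta(q)=0$ forces $\theta(q)\in\cK^\cW$. Then $W:=\theta(S)=\theta(q)\theta(S)$ is a partial isometry in $\cK^\cW$ with $W^*W-WW^*=e_0\neq0$. It follows that $W+1-W^*W$ is a proper isometry in $(\cK+\C1)^\cW$. This is impossible, since isometries in an ultrapower lift to isometries and every isometry in $\cK+\C1$ is unitary.
\end{proof}

\begin{thebibliography}{GJKPR26}

\bibitem[AGKP25]{AGKP25} T.~Amrutam, D.~Gao, S.~Kunnawalkam Elayavalli, G.~Patchell, \emph{Strict comparison in reduced group \Cs-algebras}, Invent. Math. 242 (2025), 639--657.

\bibitem[Bel26]{Bel26} J.~Bell, \emph{Virtual \Cs-selflessness}, arXiv:2612.03516.

\bibitem[BV95]{BV95} H.~Bercovici, D.~Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields 103 (1995), 215--222.

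\bibitem[BD01]{BD01} E.~Blanchard, K.~Dykema, \emph{Embeddings of reduced free products of operator algebras}, Pacific J. Math. 199 (2001), 1--19.

\bibitem[BO08]{BO08} N.~Brown, N.~Ozawa, \emph{\Cs-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[FR99]{FR99} N.~Fowler, I.~Raeburn, \emph{The Toeplitz algebra of a Hilbert bimodule}, Indiana Univ. Math. J. 48 (1999), 155--181.

\bibitem[GJKPR26]{GJKPR26} D.~Gao, M.~Junge, S.~Kunnawalkam Elayavalli, G.~Patchell, L.~Robert, \emph{Selfless \Cs-correspondences, operator valued \Cs-probability spaces and completely positive maps}, arXiv:2607.20361.

\bibitem[GR26]{GR26} M.~Gould, L.~Robert, \emph{Regularity and selfless cp maps}, arXiv:2610.34000.

\bibitem[Has19]{Has19} K.~Hasegawa, \emph{Bass--Serre trees of amalgamated free product \Cs-algebras}, Int. Math. Res. Not. IMRN (2019).

\bibitem[HKEPR25]{HKEPR25} B.~Hayes, S.~Kunnawalkam Elayavalli, G.~Patchell, L.~Robert, \emph{Selfless inclusions of \Cs-algebras}, J. Funct. Anal. 292, paper no.~111695.

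\bibitem[HKER25]{HKER25} B.~Hayes, S.~Kunnawalkam Elayavalli, L.~Robert, \emph{Selfless reduced free product \Cs-algebras}, arXiv:2505.13265.

\bibitem[KR14]{KR14} E.~Kirchberg, M.~R{\o}rdam, \emph{Central sequence \Cs-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014), 175--214.

\bibitem[KP26]{KP26} M.~Klisse, M.~Pagliero, \emph{A new characterisation of selflessness}, arXiv:2610.32395.

\bibitem[Oza25]{Oza25} N.~Ozawa, \emph{Proximality and selflessness for group \Cs-algebras}, arXiv:2508.07938.

\bibitem[Pim97]{Pim97} M.~Pimsner, \emph{A class of \Cs-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$}, in: Free probability theory, Fields Inst. Commun. 12 (1997), 189--212.

\bibitem[Pop95]{Pop95} S.~Popa, \emph{Free-independent sequences in type $\mathrm{II}_1$ factors and related von Neumann algebras}, Ast\'erisque 232 (1995), 187--202.

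\bibitem[Pop14]{Pop14} S.~Popa, \emph{Independence properties in subalgebras of ultraproduct $\mathrm{II}_1$ factors}, J. Funct. Anal. 266 (2014), 5818--5846.

\bibitem[Rob25]{Rob25} L.~Robert, \emph{Selfless \Cs-algebras}, Adv. Math. 478 (2025), paper no.~110409.

\bibitem[Rob26]{Rob26} L.~Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem[Shl98]{Shl98} D.~Shlyakhtenko, \emph{Some applications of freeness with amalgamation}, J. Reine Angew. Math. 500 (1998), 191--212.

\bibitem[Shl99]{Shl99} D.~Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. 166 (1999), 1--47.

\end{thebibliography}

\end{document}
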